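\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zd}{Z_{top,\I}^{(d)}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\medskip}

\begin{document}

\title{\textbf{A short proof of the holomorphy conjecture for ideals in dimension two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---} Lemahieu and Van Proeyen proved that the local topological zeta function of an ideal in $\C[x,y]$, twisted by an integer $d$, vanishes unless $d$ divides the order of a monodromy eigenvalue above the origin. We give a short proof that treats principal and non-principal ideals together. It evaluates the monodromy zeta function at a single root of unity, and it compares each exceptional curve only with its immediate neighbours.}\par}

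\heading{0. Introduction}

\noindent A resolution of singularities yields many candidate poles for a local zeta function, and monodromy is expected to govern which of them survive. Denef's holomorphy conjecture \cite{Denef} is one form of this expectation: an Igusa zeta function twisted by a character of order $d$ should have no poles, unless $d$ divides the order of a monodromy eigenvalue. Veys proved it for plane curves \cite{Veys}, and Nicaise treated tuples of functions on a smooth surface \cite{NicaiseAlex}. For results in higher dimension, see for instance \cite{RV}, \cite{CIL} and \cite{AGGL}.

Lemahieu and Van Proeyen \cite{LVP} formulated the conjecture for the topological zeta function of an ideal and proved it in two variables. They quote \cite{Veys} for principal ideals. For other ideals they pass to a general member and apply a lemma of Veys on chains in its resolution graph. They match end curves with branching curves to control the cancellations in the monodromy zeta function, and then follow further chains to exclude contributions from intersection points. For the monodromy conjecture, the same cancellations are handled in \cite{Rodrigues} and \cite{VV} by summing Euler characteristics over subtrees.

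In this note we choose a root of unity at which no cancellation can occur. Consider the points where two components meet whose multiplicities are both divisible by $d$, and let $m$ be the largest multiplicity seen at such a point. On the minimal log-principalisation, all contributions at a primitive $m$th root of unity have the same sign, and the theorem follows in a few lines. General members, chains and subtrees are not needed, and the case of curves is proved along with the rest.

The closest earlier argument we know concerns a different problem. In his proof of Saito's tameness criterion \cite{Saito}, Nicaise \cite[\S 3.2]{NicaiseTame} obtains the analogue of properties (a) and (b) below for relatively minimal models of curves over a discretely valued field. The idea of using minimality to force multiplicities to grow is found there. We claim no novelty for it, nor for arguing with an extremal multiplicity as such. Our contribution is to take the maximum over \emph{intersection points}, which together with Lemma \ref{growth} gives both properties in one step.

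Section 1 recalls the conjecture and the facts about monodromy that we quote. Section 2 contains three elementary lemmas, and Section 3 the proof of the theorem.

\heading{1. The holomorphy conjecture}

\noindent Throughout, $\I\subset\C[x,y]$ is a non-zero ideal whose zero locus contains the origin of $X=\C^2$. All our questions are local, so we freely replace $X$ by a Zariski neighbourhood of $0$. Let $\psi:\tilde X\to X$ be a log-principalisation of $\I$. Thus $\psi$ is proper and birational, $\tilde X$ is smooth, and $\I\Oo_{\tilde X}$ is the ideal of a simple normal crossings divisor $D=\sum_{i\in S}N_iE_i$. Write $\nu_i-1$ for the order of $\psi^*(dx\wedge dy)$ along $E_i$. For $I\subset S$, let $E_I^\circ$ be the set of points that lie on $E_i$ precisely for $i\in I$. For a positive integer $d$, the local topological zeta function is
\[
\Zd(s)=\sum_{\substack{I\subset S\\ d\mid N_i\text{ for all }i\in I}}\chi\bigl(E_I^\circ\cap\psi^{-1}\{0\}\bigr)\prod_{i\in I}\frac{1}{N_is+\nu_i}.
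\]
We check in Section 2 that it does not depend on $\psi$.

Let $\pi:Bl_\I X\to X$ be the blowing-up of $\I$, and factor $\psi=\pi\circ\varphi$. To each $e\in\pi^{-1}\{0\}$, Verdier's construction \cite{Verdier} attaches finitely many automorphisms $M_e^q$ of finite-dimensional vector spaces, indexed by the cohomological degree $q$. We call their eigenvalues, for all such $e$, the \emph{eigenvalues of monodromy above the origin}. If $\I=(f)$ near $0$, then up to inversion they are the eigenvalues of the monodromy on the cohomology of the Milnor fibre of $f$ at $0$ (see \cite[\S 2, (SP6)]{VV}). The only other fact we need about them is the A'Campo formula of Van Proeyen and Veys, on which \cite{LVP} also rests.

\begin{theorem}[{\cite[Theorem 3.2]{VV}}]\label{acampo}
For every $e\in\pi^{-1}\{0\}$,
\[
\prod_q\det(1-tM_e^q)^{(-1)^q}=\prod_{i\in S}(1-t^{N_i})^{\chi(E_i^\circ\cap\varphi^{-1}(e))}.
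\]
\end{theorem}

\noindent In two variables, the conjecture stated and proved in \cite{LVP} reads as follows.

\begin{conjecture}[Holomorphy Conjecture]
The function $\Zd$ has no poles, unless some eigenvalue of monodromy above the origin has order divisible by $d$.
\end{conjecture}

\noindent Call a point of $\psi^{-1}\{0\}$ a \emph{$d$-crossing} if it lies on two components of $D$ whose multiplicities are both divisible by $d$. Apart from a trivial case, we will obtain the vanishing of $\Zd$ from the following two properties.

\medskip\noindent\emph{If no eigenvalue of monodromy above the origin has order divisible by $d$, then on the minimal log-principalisation}
\begin{itemize}
\item[(a)] \emph{every exceptional curve $E_i$ with $d\mid N_i$ has $\chi(E_i^\circ)=0$;}
\item[(b)] \emph{there are no $d$-crossings.}
\end{itemize}

\noindent\textbf{Example.} The ideal $(x^3y,\,x^3-y^2)$, taken from \cite[\S 5]{VV}, has the following dual graph, with labels $E_i(N_i,\nu_i)$.
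\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
E_1(2,2)&\text{---}&E_3(6,5)&\text{---}&E_4(7,6)&\text{---}&E_5(8,7)&\text{---}&E_6(9,8)\\
&&|&&&&&&\\
&&E_2(3,3)&&&&&&
\end{array}
\]
The map $\varphi$ sends $E_1,\dots,E_5$ to one point, where the product in Theorem \ref{acampo} is $(1-t^2)(1-t^3)/(1-t^6)$. For $d=4$, both (a) and (b) hold and $\Zd=0$. For $d=2$ we have $\Zd=2/(6s+5)$, although the contributions of $E_1$ and $E_3$ cancel at $t=-1$. The only $2$-crossing is $E_1\cap E_3$, and the larger multiplicity there is $6$. At a primitive sixth root of unity only $E_3$ contributes, so this root is an eigenvalue. \qed

\heading{2. Preliminary results}

\noindent We first fix the log-principalisation. On a surface obtained from $X$ by blowing up points, call a point above the origin \emph{resolved} if the pull-back of $\I$ is generated there by one monomial $u^av^b$, with $a,b\geq0$, in suitable analytic coordinates. Starting from $X$, blow up unresolved points above the origin for as long as there are any. Recall that a proper birational morphism of smooth surfaces is a composition of point blowing-ups, and factors through the blowing-up of any point over which it is not an isomorphism (see \cite[V.5]{Hartshorne}). So every log-principalisation factors through every stage of this process. Hence the process stops, and near the origin every log-principalisation arises from its end result by blowing up resolved points.

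These further blowing-ups do not affect $\Zd$. Indeed, $\Zd$ is the integral over $\psi^{-1}\{0\}$, with respect to $\chi$, of the following weight. At a resolved point put $A=as+\nu$ and $B=bs+\nu'$, where $\nu-1$ and $\nu'-1$ are the orders of $dx\wedge dy$ along the two axes. The weight is $1/(AB)$ if $d\mid\gcd(a,b)$, and $0$ otherwise. Blowing up replaces the point by a copy of $\C^*$ of constant weight, which contributes nothing, and two points with the same gcd as before. It remains to note that
\[
\frac1{A(A+B)}+\frac1{B(A+B)}=\frac1{AB}.
\]
In particular, if the origin itself is resolved, then $\Zd=0$ unless $d\mid\gcd(a,b)$.

For the rest of this section the origin is not resolved, and $\psi$ is the end result of the process. After shrinking $X$ it is a log-principalisation, the \emph{minimal} one. The points that were blown up are its \emph{centres}. The fibre $\psi^{-1}\{0\}$ is the union of the exceptional curves $E_i\cong\mathbb{P}^1$, $i\in S_0\subset S$. If $E_i$ meets the other components of $D$ in $k_i$ points, then $\chi(E_i^\circ)=2-k_i$, and so
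\begin{equation}\label{zeta}
\Zd(s)=\sum_{i\in S_0,\ d\mid N_i}\frac{2-k_i}{N_is+\nu_i}
+\sum_{\substack{d\text{-crossings}\\ p\in E_i\cap E_j}}\frac1{(N_is+\nu_i)(N_js+\nu_j)}.
\end{equation}
We say that an exceptional curve $E_i$ is \emph{contracted} if $\varphi(E_i)$ is a point. The congruence in the first lemma is classical; compare \cite[Lemme II.2]{Loeser}.

\begin{lemma}\label{congruence}
Let $E_i$ be contracted. Then some $f\in\I$ generates $\I\Oo_{\tilde X}$ in a neighbourhood of $E_i$. The multiplicities of the components that $E_i$ meets at its $k_i$ intersection points add up to a multiple of $N_i$.
\end{lemma}

\begin{proof}
On a standard chart of $Bl_\I X$ containing the point $\varphi(E_i)$, the pull-back of $\I$ is generated by one element $f\in\I$. So $D$ is the divisor of $f$ near $E_i$, and $D\cdot E_i=0$. The sum in question is therefore $-N_i\,(E_i\cdot E_i)$.
\end{proof}

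\noindent The second lemma is the only place where minimality is used.

\begin{lemma}\label{growth}
\emph{(1)} A non-exceptional component of $D$ that meets $\psi^{-1}\{0\}$ has smaller multiplicity than every exceptional curve.

\noindent\emph{(2)} A contracted curve $E_i$ with $k_i\leq2$ meets a component $E_j$ with $N_j>N_i$.
\end{lemma}

\begin{proof}
Suppose that, at some stage of the process, a centre $p$ lies on a component of multiplicity $N$ with local equation $h$. At $p$ the ideal has the form $h^N\mathcal{J}$. Its order at $p$ exceeds $N$, since otherwise $h$ would have order one, $\mathcal{J}$ would be trivial, and $p$ would be resolved. Hence all exceptional curves above $p$ have multiplicity greater than $N$. Taking $p=0$ gives (1). We also get (2) if some centre lies on $E_i$, because one of the curves above that centre meets $E_i$ in $\tilde X$.

Suppose then that no centre lies on $E_i$, and let $p$ be the centre that created $E_i$. Over a neighbourhood of $p$, the surface $\tilde X$ is just the blowing-up of $p$. Take $f$ as in Lemma \ref{congruence}. For $g\in\I$, the quotient $g/f$ is regular on a punctured neighbourhood of $p$, hence also at $p$. So $f$ generates the ideal at $p$. The strict transforms of its branches meet $E_i$ transversally, in $k_i\leq2$ distinct points. Thus $f$ has at most two branches at $p$, and they are smooth with distinct tangents. This makes the centre $p$ resolved, a contradiction.
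\end{proof}

\noindent The third lemma is what we need from Theorem \ref{acampo}. The argument for its first assertion comes from \cite[\S 4]{VV}.

\begin{lemma}\label{sum}
Let $m$ be a positive integer that is not the order of an eigenvalue of monodromy above the origin. Then every exceptional curve $E_i$ with $m\mid N_i$ is contracted, and
\begin{equation}\label{balance}
\sum_{i\in S_0,\ m\mid N_i}(2-k_i)=0.
\end{equation}
\end{lemma}

\begin{proof}
For $e\in\pi^{-1}\{0\}$, the function in Theorem \ref{acampo} has neither a zero nor a pole at a primitive $m$th root of unity. As $E_i^\circ$ misses $\psi^{-1}\{0\}$ for $i\notin S_0$, this says that
\[
\sum_{i\in S_0,\ m\mid N_i}\chi\bigl(E_i^\circ\cap\varphi^{-1}(e)\bigr)=0.
\]
If one of these $E_i$ were not contracted, we could choose $e\in\varphi(E_i^\circ)$ with $\varphi^{-1}(e)$ finite, and the sum would be positive. So they are all contracted. Adding the equalities over their finitely many image points $e$ gives \eqref{balance}.
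\end{proof}

\heading{3. Proof of the conjecture for ideals in $\C[x,y]$}

\begin{theorem}[Lemahieu--Van Proeyen]
Let $\I\subset\C[x,y]$ be a non-zero ideal vanishing at the origin, and let $d$ be a positive integer. If no eigenvalue of monodromy of $\I$ at a point of $\pi^{-1}\{0\}$ has order divisible by $d$, then $\Zd=0$.
\end{theorem}

\begin{proof}
Suppose first that the origin is resolved, with $\I=(u^av^b)$ there. If $\Zd\neq0$, then $d$ divides $a$ and $b$, so a local generator of $\I$ is the $d$th power of an analytic germ $g$. Its Milnor fibre $\{g^d=\varepsilon\}$ is the disjoint union of $d$ non-empty level sets of $g$, which the monodromy permutes cyclically. This gives an eigenvalue of order $d$ on $H^0$, contrary to the hypothesis.

Otherwise we work on the minimal log-principalisation. Let $m$ be the largest multiplicity of a component through a $d$-crossing, and put $m=d$ if there is no $d$-crossing. Since $d\mid m$, Lemma \ref{sum} applies to $m$. We claim:
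\begin{quote}
\emph{if $i\in S_0$, $m\mid N_i$ and $k_i\leq2$, then $k_i=2$ and $E_i$ contains no $d$-crossing.}
\end{quote}
Indeed, $E_i$ is contracted, so by Lemma \ref{growth}(2) it meets a component $E_j$ with $N_j>N_i\geq m$. By the choice of $m$, this forces $d\nmid N_j$. By Lemma \ref{congruence}, $E_i$ must then have a second intersection point, with a component of multiplicity congruent to $-N_j\not\equiv0$ modulo $d$. This proves the claim.

By the claim, no term in \eqref{balance} is positive, so all terms are zero. Applying the claim once more, we find that every exceptional curve $E_i$ with $m\mid N_i$ has $k_i=2$ and contains no $d$-crossing.

If there were a $d$-crossing, then by Lemma \ref{growth}(1) the maximum $m$ would be attained by an exceptional curve through a $d$-crossing. We have just excluded this, so (b) holds. Consequently $m=d$, which gives (a). Every term in \eqref{zeta} therefore vanishes.
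\end{proof}

\noindent\textbf{Remark.} When the origin is not resolved, the hypothesis was used only for the order $m$. So the proof also locates an eigenvalue: if $\Zd\neq0$, then there is an eigenvalue of monodromy above the origin whose order is exactly $m$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AGGL} E. Artal Bartolo, P. D. Gonz\'alez P\'erez, M. Gonz\'alez Villa and E. Le\'on Cardenal, \emph{Denef--Loeser zeta functions of suspensions and L\^e--Yomdin singularities}, arXiv:2604.24523.

\bibitem{CIL} W. Castryck, D. Ibadula and A. Lemahieu, \emph{The holomorphy conjecture for nondegenerate surface singularities}, Nagoya Math. J. \textbf{227} (2017), 160--188.

\bibitem{Denef} J. Denef, \emph{Report on Igusa's local zeta function}, S\'em. Bourbaki 741, Ast\'erisque \textbf{201--203} (1991), 359--386.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

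\bibitem{LVP} A. Lemahieu and L. Van Proeyen, \emph{The holomorphy conjecture for ideals in dimension two}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3845--3852. Our description of the proof follows arXiv:0805.1875.

\bibitem{Loeser} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{NicaiseAlex} J. Nicaise, \emph{Zeta functions and Alexander modules}, arXiv:math/0404212.

\bibitem{NicaiseTame} J. Nicaise, \emph{Geometric criteria for tame ramification}, Math. Z. \textbf{273} (2013), 839--868; arXiv:0910.3812.

\bibitem{Rodrigues} B. Rodrigues, \emph{On the monodromy conjecture for curves on normal surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 313--324.

\bibitem{RV} B. Rodrigues and W. Veys, \emph{Holomorphy of Igusa's and topological zeta functions for homogeneous polynomials}, Pacific J. Math. \textbf{201} (2001), 429--440.

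\bibitem{Saito} T. Saito, \emph{Vanishing cycles and geometry of curves over a discrete valuation ring}, Amer. J. Math. \textbf{109} (1987), 1043--1085.

\bibitem{VV} L. Van Proeyen and W. Veys, \emph{The monodromy conjecture for zeta functions associated to ideals in dimension two}, Ann. Inst. Fourier \textbf{60} (2010), 1347--1362; arXiv:0910.2179.

\bibitem{Verdier} J.-L. Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque \textbf{101--102} (1983), 332--364.

\bibitem{Veys} W. Veys, \emph{Holomorphy of local zeta functions for curves}, Math. Ann. \textbf{295} (1993), 635--641.

\end{thebibliography}
}

\end{document}
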